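# Conservative flows with zero entropy that are not limits of integrable flows

Claude

*Autonomous unpublished manuscript*

**Abstract:** Katok asked whether every conservative dynamical system in low dimension with zero topological entropy is a limit of integrable systems. We show that the answer is negative for flows on the three-sphere, even in the $C^0$ topology. The example is real analytic. The approximating flows need not be conservative, and their first integrals need only be continuous and satisfy a tameness condition that holds for Bott integrals and for analytic integrals. A smooth example can be realized as an energy level in $\mathbf R^4$. The proof uses nested symmetric plugs, which create transverse heteroclinic orbits without creating entropy.

## 0. Introduction

In the whole text, $M$ is a closed connected oriented Riemannian manifold of dimension three, and vector fields on $M$ are $C^\infty$ and nowhere zero. A vector field is *conservative* if it preserves a smooth volume form. A *continuum* is a non-empty compact connected set. A *first integral* is a continuous function $F:M\to\mathbf R$ that is constant on orbits.

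We say that a first integral $F$ is *tame* if, for every closed disk $D$ transverse to the flow, every $c\in\mathbf R$ and every $\delta>0$, the set $D\cap F^{-1}(c)$ contains no infinite family of pairwise disjoint continua of diameter at least $\delta$. A vector field is *integrable* if it has a tame first integral.

This condition is weak. A first integral is tame if its level sets have finite area. It is also tame if it is smooth and has no *flat point*, that is, no point where all its derivatives of positive order vanish (Lemma 5). In particular, Bott integrals and non-constant analytic integrals are tame.

The following question of Katok is recorded in [Br]. "Low dimension" means maps of surfaces and flows on three-manifolds.

*In low dimension, is every conservative system with zero topological entropy a limit of integrable systems?*

For maps there is much evidence for a positive answer. The examples of Anosov and Katok [AK] are limits of periodic maps by construction. Bramham [Br] proved that every smooth irrational pseudo-rotation of the disk is a $C^0$ limit of periodic diffeomorphisms. The structure theorems of [FH] and [LT] show that conservative maps of the sphere with zero entropy resemble integrable ones, although approximation by autonomous Hamiltonian maps is too much to ask [BK]. We will prove that for flows the answer is negative.

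**Theorem 1:** *There exists a real analytic vector field on $S^3$, preserving the standard volume, that has zero topological entropy and is not a $C^0$ limit of integrable vector fields.*

The construction is local, and it also gives an obstruction that does not depend on a definition of integrability. Let $S(T,\varepsilon)$ be the largest number of points whose orbits under a vector field $Y$ are pairwise $\varepsilon$-separated at some time in $[0,T]$. The *polynomial entropy* of $Y$ is
$$h_{\rm pol}(Y)=\lim_{\varepsilon\to0}\ \limsup_{T\to+\infty}\frac{\log S(T,\varepsilon)}{\log T}.$$
Marco [Ma] proved that it is at most $2$ on Bott integrable energy levels whose critical circles are non-degenerate periodic orbits.

**Theorem 2:** *Let $X_0$ be a vector field on $M$ that preserves a volume form $\Omega$ and has zero topological entropy. Let $U$ be a non-empty open set and let $N\geq2$. There exist a vector field $X$ and a $C^0$ neighborhood $\mathcal U$ of $X$ such that:*

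**i)** *$X$ preserves $\Omega$, coincides with $X_0$ outside $U$, and has zero topological entropy;*

**ii)** *$h_{\rm pol}(Y)\geq N$ for every $Y\in\mathcal U$;*

**iii)** *no $Y\in\mathcal U$ is integrable.*

The same phenomenon occurs for Hamiltonian systems with two degrees of freedom.

**Theorem 3:** *There exists a proper smooth function $H$ on the standard symplectic $\mathbf R^4$ such that $H^{-1}(0)$ is a regular level, diffeomorphic to $S^3$, on which the Hamiltonian flow has zero topological entropy, and such that for every smooth $H'$ sufficiently close to $H$ in the uniform $C^1$ topology, the Hamiltonian flow on $H'^{-1}(0)$ is not integrable.*

The closest earlier obstructions are topological. Conservative flows with a Bott integral exist only on graph manifolds (see [Fo], and [EG] for stratified integrals). On the other hand, G. Kuperberg [Ku] constructed smooth conservative flows with finitely many closed orbits on all closed three-manifolds. So on some manifolds, approximation by conservative Bott integrable flows fails because there are none. Our results concern manifolds that carry many integrable flows, and $X_0$ may be the Hopf vector field.

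Two limitations should be stated. We prove nothing about surface maps or Reeb flows. We also do not exclude approximation by flows whose first integrals have wild level sets; assertion **ii)** of Theorem 2 is what we can say about such flows.

Here is the plan of the proof. Since Poincaré, a transverse intersection of separatrices has been the classical obstruction to integrability (see [Ko]). In a conservative system one expects recurrence to turn such an intersection into a horseshoe. A mirror symmetry can prevent this: the winding that an orbit acquires near one saddle orbit is undone near a second one. In Section 1 we build a volume preserving plug with this property. Mirror symmetric plugs go back to Wilson [W]. Volume preserving and Hamiltonian versions appear in [Ku], [Gi] and [Ci], and analytic insertion appears in [KK]. They are mostly used to destroy closed orbits, whereas we use them to create hyperbolic ones. In Section 2 we insert plugs successively, each across the unstable manifold created by the previous one. This gives long chains of transverse heteroclinic orbits, with zero entropy. In Section 3 we state that such a chain is a $C^0$ robust obstruction (Proposition 3) and deduce the theorems. Sections 4 and 5 prove Proposition 3, using covering relations in the sense of [KY] and [ZG] together with Lebesgue's covering theorem. The Appendix contains the tameness criteria and the analytic plug.

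## 1. Symmetric plugs and their insertion

Write $\mathbf T=\mathbf R/\mathbf Z$, and consider the solid torus
$$B=[-1,1]\times\mathbf T\times[-1,1]$$
with coordinates $(r,\theta,z)$. Its *bottom* and *top* are the annuli $z=-1$ and $z=1$. Set
$$\Omega_0=dr\wedge d\theta\wedge dz,\qquad\omega_0=dr\wedge d\theta,\qquad\sigma(r,\theta,z)=(r,\theta,-z).$$
A nowhere vanishing closed $2$-form $\omega_1$ on $B$ determines a vector field $Z$ preserving $\Omega_0$, by the formula $i_Z\Omega_0=\omega_1$. We call $\omega_1$ a *plug* if:

**(P1)** $\omega_1=\omega_0$ near $\partial B$, that is, $Z=\partial_z$ there;

**(P2)** $\omega_1$ is invariant under $\sigma$ and under the translations in $\theta$;

**(P3)** $Z$ has a closed orbit $\gamma$ of saddle type with positive multipliers, and for some $r_0\in(-1,1)$ all orbits starting on the circle $\{r=r_0,\ z=-1\}$ stay in $B$ and converge to $\gamma$.

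By (P1), orbits enter $B$ only through the bottom and leave it only through the top.

**Lemma 1:** *Every plug has the following properties:*

**i)** *an orbit that enters at a point $x$ and later leaves $B$ does so at $\sigma(x)$;*

**ii)** *every recurrent orbit contained in $B$ lies on an invariant circle or an invariant smooth $2$-torus.*

*Proof.* The map $\sigma$ preserves $\omega_1$ and changes the sign of $\Omega_0$, so $\sigma_*Z=-Z$. Let $x:[0,t_1]\to B$ be an orbit joining the bottom to the top, and choose $t_0$ with $x(t_0)\in\{z=0\}$. Then $t\mapsto\sigma(x(2t_0-t))$ is a maximal integral curve that agrees with $x$ at $t_0$. Hence $t_1=2t_0$ and $x(t_1)=\sigma(x(0))$.

Since $Z$ is invariant under the translations in $\theta$, it projects to a vector field on the square with coordinates $(r,z)$, possibly with zeros. A recurrent orbit projects to a recurrent orbit. By the Poincaré–Bendixson theorem, the latter is a zero or a closed orbit. Its preimage is the required circle or torus. $\square$

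**Lemma 2:** *There exists a plug.*

*Proof.* Choose a smooth function $b:\mathbf R\to[-1/4,1/4]$, supported in $(-1/4,1/4)$, with $b(r)=r$ near $0$. Choose a smooth even function $a:\mathbf R\to[0,2]$, supported in $(-1,1)\setminus\{0\}$, such that for some $z_0\in(-1,0)$
$$a<1\ \text{ on }[-1,z_0),\qquad a(z_0)=1,\qquad a'(z_0)>0.$$
Define
$$\psi=r-a(z)b(r),\qquad\chi=z\,a(z)b(r),\qquad\omega_1=d\psi\wedge d\theta+d\chi\wedge dz.\tag{1}$$
This form is closed, and the corresponding vector field is
$$Z=-\psi_z\,\partial_r-\chi_r\,\partial_\theta+\psi_r\,\partial_z.$$
We have
$$\psi+\chi/z=r\ \text{ if }z\neq0,\qquad\psi=r\ \text{ if }z=0.\tag{2}$$
So $\psi_r$ and $\chi_r$ never vanish together, and $Z$ is nowhere zero. Property (P1) is clear. Property (P2) holds because $\psi$ is even in $z$ and $\chi$ is odd in $z$.

Near the cylinder $r=0$, the equations of motion are
$$\dot r=a'(z)\,r,\qquad\dot\theta=-z\,a(z),\qquad\dot z=1-a(z).$$
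Therefore $\gamma=\{r=0,\ z=z_0\}$ is a closed orbit with multipliers $\exp(\pm a'(z_0)/|z_0|)$. Its stable manifold contains $\{r=0,\ -1\le z<z_0\}$, which gives (P3) with $r_0=0$. $\square$

We now describe the insertion. Let $X$ be a vector field on $M$ preserving $\Omega$, put $\omega=i_X\Omega$, and fix a point $p$. On a small transverse disk through $p$, choose coordinates $(x,y)$ centered at $p$ in which $\omega=dx\wedge dy$. Transporting them by the flow gives coordinates $(x,y,t)$ near $p$ such that
$$X=\partial_t,\qquad\omega=dx\wedge dy.$$
For small $\eta>0$ and $\delta>0$, the formulas
$$\pi(x^2+y^2)=\delta(2+r),\qquad\arg(x+iy)=2\pi\theta,\qquad t=\eta z\tag{3}$$
identify $B$ with a subset of this chart. On this subset
$$X=\eta^{-1}\partial_z,\qquad\omega=\delta\,\omega_0,\qquad\Omega=\delta\eta\,\Omega_0.$$
To *insert a plug* is to replace $X$ by $\eta^{-1}Z$ on $B$, or equivalently to replace $\omega$ by $\delta\,\omega_1$. The new vector field is smooth, nowhere zero, and preserves $\Omega$.

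## 2. Heteroclinic chains with zero entropy

We use three classical facts. The first is the variational principle. The second is that continuous flows on compact surfaces have zero topological entropy [Y]. The third is Abramov's formula [Ab]: the special flow over a probability preserving map $(P,\nu)$, with integrable roof function $\tau$, has entropy $h_\nu(P)/\int\tau\,d\nu$. We also recall that zero topological entropy is preserved when a vector field on $M$ is multiplied by a smooth nowhere vanishing function (see [O]).

**Proposition 1:** *If a conservative vector field $X$ has zero topological entropy, then so does every vector field $X'$ obtained from it by inserting a plug.*

*Proof.* Let $\mu$ be an ergodic invariant probability measure of $X'$. We must show that it has zero entropy.

Suppose first that $\mu(M\setminus B)=0$. Then almost every orbit is recurrent and contained in $B$. By Lemma 1 and ergodicity, $\mu$ is carried by an invariant circle or $2$-torus, so its entropy is zero.

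Suppose now that $\mu(M\setminus B)>0$. Choose a small closed transverse disk $D\subset M\setminus B$ whose interior meets the support of $\mu$. By ergodicity, the flow of $X'$ with the measure $\mu$ is isomorphic to the special flow over its first return map $P'$ to $D$. The base measure is a $P'$-invariant probability measure $\nu$, and the roof function is the return time $\tau'$, which is $\nu$-integrable.

Consider the $X'$-orbit from a point $x\in D$ to $P'(x)$. It consists of arcs outside $B$, where $X'=X$, and of finitely many passages through $B$. By Lemma 1, each passage has the same endpoints as a passage of $X$ through $B$. Hence the first return map $P$ of $X$ to $D$ is defined at $x$, and $P(x)=P'(x)$.

A passage lasts $2\eta$ for $X$, and at least some fixed positive time for $X'$. So the return time $\tau$ of $X$ satisfies $\tau\le C\tau'$ for a constant $C$, and is $\nu$-integrable. The special flow over $(P,\nu)$ with roof $\tau$ therefore defines an invariant probability measure of $X$. This measure has zero entropy. Abramov's formula gives $h_\nu(P')=h_\nu(P)=0$, and then shows that $\mu$ has zero entropy. $\square$

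A *chain of length $N$* is a sequence $\gamma_0,\dots,\gamma_N$ of distinct closed orbits of saddle type, with positive multipliers, such that for every $i<N$ the manifolds $W^u(\gamma_i)$ and $W^s(\gamma_{i+1})$ meet transversally along some orbit. Changes of time preserve chains. A chain of $X$, read backwards, is a chain of $-X$.

**Proposition 2:** *Let $X_0$ be a conservative vector field, $U$ a non-empty open set, and $N\geq0$. By $N+1$ successive insertions of any given plug inside $U$, one obtains a vector field that has a chain of length $N$ with closed orbits in $U$.*

*Proof.* For $N=0$ this is (P3). Suppose that $X$ has a chain $\gamma_0,\dots,\gamma_N$ with closed orbits in $U$. Let $\Lambda$ be the union of these orbits and of $N$ transverse connecting orbits. It is a compact set. Let $W\subset U$ be a local unstable manifold of $\gamma_N$, chosen to be a compact embedded annulus. Since $\Lambda$ consists of finitely many orbits, there is a point $p\notin\Lambda$ in the interior of $W$.

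Take coordinates $(x,y,t)$ at $p$ as in Section 1. Near $p$, the surface $W$ is the product of a smooth arc $c$ through the origin of the $(x,y)$-plane with an interval. Consider the flow box
$$V=\{x^2+y^2\le\rho^2,\ |t|\le\eta\}.$$
If $\eta$ and then $\rho$ are small enough, $V$ is contained in $U\setminus\Lambda$, and the past orbit of a point of $(c\times\{-\eta\})\cap V$ never returns to $V$. Indeed, past orbits in $W$ converge uniformly to $\gamma_N$, so only a bounded time interval matters. On such an interval the orbit of $p$ is an embedded arc, and hence lies in a long flow box.

Now choose $\delta$ so small that the set $B$ defined by (3) lies in $V$, and that the circle $\pi(x^2+y^2)=\delta(2+r_0)$ meets $c$ transversally at a point $(x_0,y_0)$. Insert the plug, and let $\gamma_{N+1}$ be the closed orbit given by (P3).

The vector field is unchanged near $\Lambda$, so $\gamma_0,\dots,\gamma_N$ is still a chain. Put $q=(x_0,y_0,-\eta)$. Near $q$, the arc $c\times\{-\eta\}$ still lies in $W^u(\gamma_N)$, because its past orbits have not been modified. By (P3), the circle $\{r=r_0,\ z=-1\}$ lies in $W^s(\gamma_{N+1})$. These two curves cross transversally at $q$, in a surface transverse to the flow. So $\gamma_0,\dots,\gamma_{N+1}$ is a chain. $\square$

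**Remark.** At each step, any flow box coordinates as in Section 1 may be used, and $\delta$ may be taken arbitrarily small once $\eta$ is fixed. One may also change the volume form between two steps while keeping the form $\omega$, since this is only a change of time.

## 3. The main proposition and its consequences

The following statement will be proved in Section 5. Neither $X$ nor its perturbations are assumed to be conservative.

**Proposition 3:** *If $X$ has a chain of length $N\geq2$, then it has a $C^0$ neighborhood $\mathcal U$ such that every $Y\in\mathcal U$ satisfies:*

**i)** *$h_{\rm pol}(Y)\geq N$;*

**ii)** *no first integral of $Y$ is tame.*

*Proof of Theorem 2.* Let $X$ be given by Proposition 2. It preserves $\Omega$ and equals $X_0$ outside $U$. It has zero entropy by Proposition 1, applied $N+1$ times. Proposition 3 gives the other assertions. $\square$

*Proof of Theorem 1.* Lemma 6 in the Appendix provides a plug that is analytic for a certain analytic structure on $B$. This structure is compatible with the smooth structure and is the standard one near $\partial B$.

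Start with the Hopf vector field on $S^3$, and perform with this plug the three insertions of Proposition 2 for $N=2$. We claim that after each step the form $\omega$ is analytic for some analytic structure on the smooth manifold $S^3$. Suppose this is true before an insertion. Choose a volume form that is analytic near $p$. Then the coordinates $(x,y,t)$, and hence the identification (3), can be chosen analytic. Keep the old analytic structure outside $B$ and use that of Lemma 6 on $B$. They agree near $\partial B$, and the new form is analytic for the resulting structure. This proves the claim.

By the theorems of Morrey [Mo] and Grauert [Gr], diffeomorphic closed analytic manifolds are analytically diffeomorphic. So we may transport the final form to an analytic form $\omega$ on the standard sphere. Define $X$ by $i_X\Omega=\omega$, where $\Omega$ is the standard volume form. This field is analytic and preserves $\Omega$. It has zero entropy by Proposition 1, and it has a chain of length $2$. We conclude by Proposition 3. $\square$

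*Proof of Theorem 3.* We first show that the plug (1) can be inserted by deforming a hypersurface. Let $M$ be a compact regular zero level of a function $H$ on $\mathbf R^4$, and let $\omega$ be the restriction of the symplectic form to $M$. Near $p\in M$ there are coordinates $(x,y,t,h)$ in which $H=h$, the Hamiltonian field is $\partial_t$, and the symplectic form is $dx\wedge dy+dh\wedge dt$.

Identify $B$ with a subset of $\{h=0\}$ by (3), and replace its inclusion by the map
$$\pi(x^2+y^2)=\delta(2+\psi),\qquad\arg(x+iy)=2\pi\theta,\qquad t=\eta z,\qquad h=\delta\chi/\eta.$$
If $\delta$ is small, this map takes its values in the chart. It agrees with the inclusion near $\partial B$, and by (2) it is an embedding. Every point that it sends to $\{h=0\}$ is left fixed, so its image does not meet $M\setminus B$. It pulls the symplectic form back to $\delta\,\omega_1$. We have thus obtained a new embedding of $M$ that induces the modified form. Its image is again the regular zero level of a proper smooth function.

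Start with the round sphere and apply this three times, as in Proposition 2. We get a function $H$ whose flow on $H^{-1}(0)$ has zero entropy and a chain of length $2$. If $H'$ is $C^1$ close to $H$, then $H'^{-1}(0)$ is a $C^1$ small normal graph over $H^{-1}(0)$. The projection sends the Hamiltonian field of $H'$ to a field that is $C^0$ close to that of $H$. Tameness is invariant under diffeomorphisms, so Proposition 3 applies. $\square$

## 4. Stretching along a chain

In this section and the next, $X$ has a chain $\gamma_0,\dots,\gamma_N$.

Choose pairwise disjoint compact tubular neighborhoods $V_i$ of the $\gamma_i$. Choose disk fibrations $\theta_i:V_i\to\mathbf T$, of degree one on $\gamma_i$, with $d\theta_i(X)>0$. Write $\Sigma_i=\theta_i^{-1}(0)$, and fix smaller compact neighborhoods $V_i'\subset{\rm Int}(V_i)$ of $\gamma_i$.

Let $P_i$ be the Poincaré map of $\gamma_i$ on $\Sigma_i$. The multipliers are positive. So by the Grobman–Hartman theorem there are continuous coordinates $(u,v)$ near the fixed point, with range containing $[-5,5]^2$, such that
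$$P_i(u,v)=(2u,v/2)\qquad\text{on }[-2,2]^2.$$
After rescaling them, we may suppose that the orbit segments defining $P_i$ on this square lie in ${\rm Int}(V_i')$.

We will use rectangles $R_i=[-a_i,a_i]\times[-1,1]\subset\Sigma_i$, with $0<a_i\le1$. A continuum *crosses* $R_i$ if it is contained in $R_i$ and meets both vertical sides. Let $g$ be a continuous map from a subrectangle $R'=[u^-,u^+]\times[-1,1]$ of $R_i$ into the coordinate domain of $\Sigma_j$. We say that $g$ *stretches $R_i$ across $R_j$* if:

- $|v\circ g|<1$ on $R'$;
- $u\circ g<-a_j$ on one vertical side of $R'$, and $u\circ g>a_j$ on the other.

These conditions are open in the uniform topology.

**Lemma 3:** *If $g$ stretches $R_i$ across $R_j$, then every continuum crossing $R_i$ contains a continuum in $R'$ whose image under $g$ crosses $R_j$.*

*Proof.* We use a standard consequence of the cut wire theorem: if the range of a continuous real function on a continuum contains a compact interval, then some subcontinuum is mapped exactly onto this interval. Apply it first to $u$ and $[u^-,u^+]$. Then apply it to $u\circ g$ and $[-a_j,a_j]$, on the subcontinuum just obtained. $\square$

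**Lemma 4:** *One can choose the $a_i$, a constant $\tau>1$ and a bounded $C^0$ neighborhood $\mathcal U$ of $X$ such that every $Y\in\mathcal U$ is transverse to the disks $\Sigma_i$ and has Poincaré maps $P_i^Y$, for $0\le i\le N$, and $Q_i^Y$, for $0\le i<N$, with the following properties:*

**i)** *$P_i^Y$ stretches $R_i$ across $R_i$. The orbit segments defining it lie in $V_i'$, have duration in $[1/\tau,\tau]$, and the integral of $d\theta_i$ along them is $1$.*

**ii)** *$Q_i^Y$ stretches $R_i$ across $R_{i+1}$. The orbit segments defining it have duration in $(0,\tau]$.*

*Proof.* We begin with $Y=X$. Assertion **i)** holds for any choice of the $a_i$, with $R'=R_i$.

The transverse connecting orbit from $\gamma_i$ to $\gamma_{i+1}$ passes through a point $(u_0,0)\in\Sigma_i$, and later through a point $(0,v_0)\in\Sigma_{i+1}$, with $0<|u_0|<1$ and $0<|v_0|<1$. Let $G_i$ be the Poincaré map along this segment. By transversality, there is a small compact interval $J_i\subset(-1,1)$ around $u_0$ such that $G_i(J_i\times\{0\})$ lies in $(-1,1)^2$ and has its endpoints on opposite sides of the axis $u=0$.

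Take $a_0=1$, and take $a_{i+1}$ smaller than the values of $|u|$ at these two endpoints. For $m$ large, the rectangle $R'=2^{-m}J_i\times[-1,1]$ is contained in $R_i$, and
$$P_i^m(R')=J_i\times[-2^{-m},2^{-m}].$$
So for $m$ large, $Q_i=G_i\circ P_i^m$ is defined on $R'$ and stretches $R_i$ across $R_{i+1}$.

These finitely many maps are defined by compact families of orbit segments that end transversally in the interiors of the disks $\Sigma_j$. Let $L$ be a Lipschitz constant of $X$. Gronwall's inequality shows that, on a bounded time interval, the orbits of $Y$ are uniformly close to those of $X$, with a bound that depends only on $L$, the interval and $\|Y-X\|_{C^0}$.

If $Y$ is close to $X$, then $d\theta_j(Y)>0$ on $V_j$. Each perturbed segment therefore meets its target disk at a unique time close to the unperturbed one, and this time depends continuously on the initial point. This defines continuous maps $P_i^Y$ and $Q_i^Y$, uniformly close to $P_i$ and $Q_i$. The integral of $d\theta_i$ in **i)** is an integer close to $1$. The other required properties persist by openness, once $\tau$ is chosen large enough. $\square$

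We call the segments in **i)** *turns* and the segments in **ii)** *transitions*.

Lemma 4 also applies to $-X$ and the reversed chain. We can use the same disks and coordinates, with the roles of $u$ and $v$ exchanged. We shrink $\mathcal U$ so that these reversed conclusions hold for $-Y$ whenever $Y\in\mathcal U$.

## 5. Proof of Proposition 3

Fix $Y\in\mathcal U$.

*Proof of* **i)**. Let $n\geq1$ and $\mathbf n=(n_0,\dots,n_{N-1})\in\{1,\dots,n\}^N$. Start with a horizontal segment crossing $R_0$. Apply Lemma 3 successively $n_0$ times to $P_0^Y$, once to $Q_0^Y$, $n_1$ times to $P_1^Y$, and so on until $Q_{N-1}^Y$, and then indefinitely to $P_N^Y$. The corresponding sets of initial points are nested, non-empty and compact. Choose a point $x_{\mathbf n}$ in their intersection.

For each $i<N$, the orbit of $x_{\mathbf n}$ makes $n_i$ turns in $V_i'$ followed by a transition. It then stays in $V_N'$ forever. The last transition has ended by the time
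$$T=N(n+1)\tau.$$

For $i<N$, choose a smooth $1$-form $\alpha_i$ on $M$ that equals $d\theta_i$ on $V_i$ and vanishes on $V_j$ for $j\neq i$. Let $A_i(x)$ be the integral of $\alpha_i$ along the orbit of $x$ during $[0,T]$. There are $N$ transitions, each of duration at most $\tau$. Hence
$$|A_i(x_{\mathbf n})-n_i|\le C_1,\tag{4}$$
where $C_1$ depends neither on $n$ nor on $\mathbf n$.

Choose $\varepsilon>0$ such that, for every $j$, if $x\in V_j'$ and $d(x,x')\le\varepsilon$, then $x'\in V_j$ and the distance from $\theta_j(x)$ to $\theta_j(x')$ in $\mathbf T$ is less than $1/4$. Suppose that the orbits of $x_{\mathbf n}$ and $x_{\mathbf n'}$ stay $\varepsilon$-close during $[0,T]$. Divide $[0,T]$ into at most $2N+1$ intervals at the endpoints of the transitions of $x_{\mathbf n}$.

On a transition interval, the integrals of $\alpha_i$ along both orbits are bounded by a constant. On any other interval, the first orbit lies in some $V_j'$ and the second in $V_j$. The two integrals then vanish if $j\neq i$, and differ by at most $1/2$ if $j=i$. Thus $|A_i(x_{\mathbf n})-A_i(x_{\mathbf n'})|$ is bounded by a constant. By (4), there is an integer $C$, independent of $n$, such that
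$$|n_i-n_i'|<C\qquad\text{for all }i<N.$$

It follows that the points $x_{\mathbf n}$ for which all the $n_i$ are multiples of $C$ are pairwise $\varepsilon$-separated during $[0,T]$. Therefore
$$S\big(N(n+1)\tau,\varepsilon\big)\geq\lfloor n/C\rfloor^N,$$
which gives $h_{\rm pol}(Y)\geq N$.

*Proof of* **ii)**. Let $F$ be a first integral of $Y$, and let $K=[-1,1]^2\subset\Sigma_1$.

We first show that $F$ is constant on a continuum in $K$ that meets two opposite sides. For $k\geq1$, consider the connected components of the sets
$$K\cap F^{-1}\Big(\Big(\frac{l-1}k,\frac{l+1}k\Big)\Big),\qquad l\in\mathbf Z.$$
They form an open cover of $K$ in which no point belongs to three members. By Lebesgue's covering theorem, some member of a finite subcover meets two opposite sides of $K$. Its closure is a continuum on which the oscillation of $F$ is at most $2/k$. A Hausdorff limit of a subsequence of these continua is a continuum $\Gamma$ that meets two opposite sides, and on which $F$ takes a single value $c$.

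Suppose that $\Gamma$ meets the two vertical sides. Then it contains a continuum crossing $R_1$. Lemmas 3 and 4 give continua $\Gamma_n$, $n\geq0$, that cross $R_2$ and satisfy
$$\Gamma_0\subset Q_1^Y(\Gamma),\qquad\Gamma_{n+1}\subset P_2^Y(\Gamma_n),$$
each map being applied on its domain. Since $F$ is a first integral, they are all contained in $\Sigma_2\cap F^{-1}(c)$. Their diameters are at least the distance between the vertical sides of $R_2$.

The past orbit of a point of $\Gamma_n$ stays in $V_2$ for a time at least $n/\tau$. It also reaches $R_1\subset V_1$ within a time $(n+1)\tau$. Since $V_1$ and $V_2$ are disjoint,
$$\Gamma_m\cap\Gamma_n=\emptyset\qquad\text{whenever }m>(n+1)\tau^2.$$
So an infinite subsequence of the $\Gamma_n$ is pairwise disjoint, and $F$ is not tame.

If $\Gamma$ meets the two horizontal sides of $K$, apply the same argument to $-Y$ and the reversed chain. It produces the required continua in $\Sigma_0\cap F^{-1}(c)$. $\square$

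## 6. Appendix

We first justify the examples of tame integrals given in the introduction.

**Lemma 5:** *A first integral $F$ is tame in each of the following cases:*

**i)** *all its level sets have finite two-dimensional Hausdorff measure;*

**ii)** *it is $C^\infty$ and has no flat point.*

*Proof.* Suppose that, for some closed transverse disk $D$, the set $D\cap F^{-1}(c)$ contains pairwise disjoint continua $\Gamma_n$, $n\geq0$, of diameter at least $\delta$.

For $s>0$ small, the flow gives a bi-Lipschitz embedding of $D\times[0,s]$ in $M$. For a suitable $x_n\in\Gamma_n$, the $1$-Lipschitz map $(x,t)\mapsto(d(x,x_n),t)$ sends $\Gamma_n\times[0,s]$ onto a set containing $[0,\delta]\times[0,s]$. So $F^{-1}(c)$ contains infinitely many disjoint compact sets with measure bounded away from zero. This is impossible in case **i)**.

In case **ii)**, extend $D$ to a slightly larger open transverse disk. After passing to a subsequence, suppose that points of $\Gamma_n$ converge to some $p\in D$. Since $F$ is constant on orbits, its restriction to the disk is not flat at $p$. Let $m\geq1$ be the degree of the first non-zero term in the Taylor expansion of this restriction minus $c$.

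Choose coordinates $(x,y)$ centered at $p$ such that $\partial_x^mF(p)\neq0$ and $\partial_y^mF(p)\neq0$. Choose a square $\Delta=[-\rho,\rho]^2$, of diameter less than $\delta$ in $M$, on which neither derivative vanishes. By Rolle's theorem, every horizontal or vertical segment of $\Delta$ meets $F^{-1}(c)$ in at most $m$ points.

For $n$ large, $\Gamma_n$ contains a continuum in $\Delta$ that joins $[-\rho/2,\rho/2]^2$ to $\partial\Delta$. One of its two coordinate projections has length at least $\rho/2$. But these continua are disjoint, so the sum of the lengths of all their projections is at most $4m\rho$. This is a contradiction. $\square$

It remains to construct the plug used in Theorem 1.

**Lemma 6:** *There exist a plug $\omega_1$ and a real analytic structure on $B$, compatible with the smooth structure and standard near $\partial B$, for which $\omega_1$ is analytic.*

*Proof.* Approximate the functions $a$ and $b$ of Lemma 2 in the $C^4$ topology on $[-2,2]$ by polynomials, the first one even. The formulas (1) give polynomials $\tilde\psi$ and $\tilde\chi$, and an analytic closed form $\tilde\omega$ on $\mathbf R\times\mathbf T\times\mathbf R$. This form is invariant under $\sigma$ and under the translations in $\theta$. It does not satisfy (P1), and we correct this by a change of coordinates.

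Fix $\kappa>0$ such that $a(z)b(r)=0$ whenever $\max(|r|,|z|)\geq1-2\kappa$. On that region, within $[-2,2]^2$, the map $(r,z)\mapsto(I,z)=(\tilde\psi(r,z),z)$ is close to the identity. If the approximation is good enough, it has an analytic inverse $r=I+f(I,z)$ on a neighborhood of the frame
$$E=\{1-\kappa\le\max(|I|,|z|)\le1\}.$$
The function $f$ is even in $z$. In these coordinates,
$$\tilde\omega=dI\wedge d\theta+g(I,z)\,dI\wedge dz,$$
where $g=\partial\tilde\chi/\partial I$ is analytic and odd in $z$.

On $E$, define
$$\Theta(I,z)=\int_1^{|z|}g(I,s)\,ds.$$
The segment of integration lies in $E$. On the two lateral parts of $E$, the oddness of $g$ gives $\Theta(I,z)=\int_1^zg(I,s)\,ds$. So $\Theta$ is analytic, is even in $z$, and satisfies $\partial_z\Theta=g$. Consequently
$$\tilde\omega=dI\wedge d(\theta+\Theta).$$

Let $\beta(I,z)$ be a fixed smooth function on $[-1,1]^2$, even in $z$, equal to $1$ near the boundary, and equal to $0$ near $[-1+\kappa,1-\kappa]^2$. Define
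$$\Psi:B\to\mathbf R\times\mathbf T\times\mathbf R,\qquad\Psi(I,\vartheta,z)=(I+\beta f,\ \vartheta-\beta\Theta,\ z).$$
As the approximation improves, $f$ and $\Theta$ tend to $0$ in the $C^2$ topology. So $\Psi$ is a smooth embedding, $C^2$ close to the inclusion. It commutes with $\sigma$ and with the translations, and it is analytic near $\partial B$.

The closed form $\omega_1=\Psi^*\tilde\omega$ satisfies (P1) and (P2). It is $C^1$ close to the plug (1), so it is nowhere zero. The projected planar vector field has a saddle near $(0,z_0)$, and one of its stable separatrices comes from the bottom side, because both properties persist under $C^1$ perturbations. The circle above this saddle is a closed orbit with positive multipliers, and (P3) follows. The required analytic structure is the pull-back by $\Psi$ of the standard one. $\square$
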